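# A short proof of Richardson's law for the lake equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dekeyser and Van Schaftingen proved that a concentrated vortex in a lake follows the level lines of the depth. We reprove their theorem in its general form (weak solutions, islands, convergence of vorticity and of energy) by applying Grönwall's lemma to a single linear functional of the vorticity. The proof uses no Green function of the domain, no concentration or boundary repulsion lemma, and no confinement of the support. It also gives a rate, and it does not need the depth to be constant on the shore.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^2$ be a bounded connected open set of class $C^2$, with outer boundary $\Sigma_0$ and inner boundary components $\Sigma_1,\dots,\Sigma_m$, where $m\ge0$. Let $b\in C^2(\overline D)$ be positive on $\overline D$. The lake equations are
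$$
\partial_tu+(u\cdot\nabla)u=-\nabla h,\qquad \operatorname{div}(bu)=0,\qquad u\cdot\nu=0\ \text{ on }\partial D .
$$
We write $\omega=\partial_1u_2-\partial_2u_1$, $\nabla^\perp=(\partial_2,-\partial_1)$ and
$$
V=-\nabla^\perp(1/b)=b^{-2}\nabla^\perp b .
$$
Integrals are over $D$ unless otherwise indicated. Let $H$ be the space of $\varphi\in H^1(D)$ that vanish on $\Sigma_0$ and equal a constant $\varphi_i$ on each $\Sigma_i$, $i\geq 1$.

A *weak solution* with circulations $\Gamma_1,\dots,\Gamma_m\in\mathbb R$ is a weak-∗ continuous map $\omega:\mathbb R\to L^\infty(D)$ such that
$$
\partial_t\omega+\operatorname{div}(\omega u)=0\quad\text{in }\mathcal D'(\mathbb R\times D),\qquad u=b^{-1}\nabla^\perp\psi, \tag{1}
$$
where the stream function $\psi(t)\in H$ is the unique solution of
$$
\int b^{-1}\nabla\psi\cdot\nabla\varphi=\int\omega\varphi+\sum_{i=1}^m\Gamma_i\varphi_i\qquad\text{for all }\varphi\in H. \tag{2}
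$$
This includes classical solutions and the weak solutions of [DVS], as we check in Section 5.

Suppose that $\omega_0=\omega(0)$ is nonnegative and not zero. Let $\omega_0^*$ be the symmetric decreasing rearrangement of its extension by zero to $\mathbb R^2$. As in [DVS], we associate with the initial data the numbers
$$
\Gamma=\int\omega_0,\qquad \Omega=\int b\,\omega_0,\qquad E=\frac12\int b\,|u(0)|^2,
$$
$$
\rho=\exp\Big(-\frac{4\pi E}{\Gamma\Omega}\Big),\qquad \Lambda=\frac1\Gamma\int_{\mathbb R^2}\ln_+\Big(\frac{\rho}{|z|}\Big)\,\omega_0^*(z)\,dz .
$$
The number $\Lambda$ is the rescaled Lorentz norm in hypothesis (d) of [DVS, Theorem 5.4].

### Results

**Theorem 1.** *Let $J\ni0$ be a compact interval, let $q:J\to D$ solve $q'=V(q)$, $q(0)=q_0$, and let $K\ge0$. There is a constant $C=C(D,b,J,q_0,K)$ with the following property. For every weak solution with $\omega_0\ge0$, $\Gamma>0$ and $\sum_i|\Gamma_i|\le K\Gamma$, and every $s\in J$, at time $t=\Gamma s/E$ we have*
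$$
\int|x-q(s)|^2\Big(\frac{\omega}{\Gamma}+\frac{b|u|^2}{2E}\Big)\,dx\le C\,(I+\varepsilon), \tag{3}
$$
*where*
$$
I=\frac1\Gamma\int|x-q_0|^2\omega_0\,dx,\qquad \varepsilon=(1+\Lambda)\frac{\Gamma^2}{E}.
$$

**Corollary 2** (the theorem of Dekeyser and Van Schaftingen). *Let $b$ be constant on each component of $\partial D$. Consider a sequence of weak solutions such that*

* *$\omega_0^n\ge0$, and $\omega_0^n/\Gamma^n\rightharpoonup\delta_{q_0}$ narrowly for some $q_0\in D$;*
* *$\Lambda^n$ and $\sum_i|\Gamma_i^n|/\Gamma^n$ are bounded.*

*Then the solution of $q'=-\nabla^\perp(1/b)(q)$, $q(0)=q_0$, exists in $D$ for all $s\in\mathbb R$. For every $\varphi\in C(\overline D)$, locally uniformly in $s\in\mathbb R$,*
$$
\frac1{\Gamma^n}\int\varphi\,\omega^n\Big(\frac{\Gamma^ns}{E^n}\Big)\to\varphi(q(s)),\qquad
\frac1{2E^n}\int\varphi\, b\,\Big|u^n\Big(\frac{\Gamma^ns}{E^n}\Big)\Big|^2\to\varphi(q(s)).
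$$

This is [DVS, Theorem 5.4]. The energy density is printed there as $|u^n|^2/E^n$. Since $\int b|u^n|^2=2E^n$, the correct normalization is the one above.

Theorem 1.1 of [DVS] is a special case. It concerns classical solutions in a simply connected domain (as the text following it specifies) with $\omega_0^n\le C_0\Gamma^n(\rho^n)^{-2}$. Then $m=0$ and $\Lambda^n\le\pi C_0/2$.

### Previous proofs

Richardson [R] derived the law of motion by matched asymptotics. We know of two rigorous proofs.

Dekeyser and Van Schaftingen [DVS] expand the Green function of the lake and estimate its symmetrized gradient up to the boundary by conformal mapping. This shows that $\int b\,\omega$ is almost conserved. They then prove concentration at a time-dependent scale, repulsion from the boundary, and confinement of the centre of vorticity. Finally they derive an approximate differential equation for a truncated centre.

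Hientzsch, Lacave and Miot [HLM] treat several vortices and depths that vanish on the shore, neither of which we consider. Their proof combines an expansion of the Biot–Savart kernel, energy and moment estimates, and confinement of the support near a level line. It requires $C^3$ lakes, initial vortices of height $O(\ell^{-2})$ supported in discs of radius $O(\ell)$ with $\ell\to0$, and level lines that avoid the shore. It therefore does not contain Corollary 2.

### What is new

The main contribution is the following mechanism. Take $\Gamma=1$. In a weak sense and up to a bounded error, the vorticity moves with velocity $\frac12\psi V$. The stream function has a pointwise ceiling,
$$
\frac{\Omega\psi}{2E}\le b+O(\varepsilon),
$$
while conservation of energy says that the $\omega$-average of the left side is $\Omega+O(\varepsilon)$. Hence the gap in this inequality has $L^1(\omega\,dx)$ norm $\int b\,\omega-\Omega+O(\varepsilon)$.

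The nonlinear error is thus controlled by a *linear* functional of $\omega$. The second moment about $q(s)$ is linear too. We control both at once by one test function, equal to $b+|x-q(s)|^2$ near $q(s)$ and to a large constant away from it. The boundary then plays no role in the dynamics, and concentration comes out of the same Grönwall inequality as the law of motion.

The proof also gives three improvements on [DVS].

1. Estimate (3) is quantitative and applies to each individual solution.
2. Boundedness of $\Lambda^n$ can be weakened to $\Lambda^n=o\big(E^n/(\Gamma^n)^2\big)$.
3. If $b$ is not constant on the boundary components, the convergence holds for as long as $q$ stays in $D$. This answers [DVS, Open problem 3] up to the first contact with the shore.

### Credits and tools

The kernel $\sqrt{b(x)b(y)}\ln|x-y|$ and the form of Lemma 4(b),(c) below come from [DVS, Propositions 3.1, 4.1, 5.2]. We need (c) only in the interior, and we prove both directly. The truncation argument is standard for elliptic equations with $L^1$ data [BG]. Symmetrization and second moments are classical for the Euler equations [S, MP].

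The use of nearly maximal energy goes back to [T, BCM], and energy bounds also control the self-induced velocity in [HLM, DLM]. Test functions that follow the expected motion appear for vortex filaments in [JSm, JSe] and for vortex rings in [GJZ].

We use no result from these papers. Besides textbook facts on Sobolev spaces and harmonic functions, we use only $W^{2,p}$ regularity and the DiPerna–Lions commutator lemma. These two serve solely to justify the following standard facts, which we prove in Section 5 for completeness.

**Lemma 3.** *If $\omega\in L^\infty(D)$, the solution $\psi$ of (2) lies in $C^1(\overline D)$. For a weak solution, $u$ is continuous on $\mathbb R\times\overline D$, and the integrals $\int b|u|^2$ and $\int b\,\beta(\omega/b)$ are independent of time, for every continuous $\beta:\mathbb R\to\mathbb R$. In particular, $\int\omega$ and the property $\omega\ge0$ are preserved.*

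## 2. The stream function at a fixed time

Let $d=\operatorname{diam}D$ and $N(z)=\frac1{2\pi}\ln\frac d{|z|}$, so that $N(x-y)\ge0$ for $x,y\in\overline D$. In convolutions, functions on $D$ are extended by zero.

**Lemma 4.** *Let $\omega\in L^\infty(D)$ with $\omega\ge0$ and $\int\omega=1$, and let $\sum_i|\Gamma_i|\le K$. Let $\psi$ solve (2) and let $u=b^{-1}\nabla^\perp\psi$. Then, with $C=C(D,b,K)$:*

(a) *$\|\psi\|_{L^4}\le C$, and $|\psi_i|\le C$ for each $i$.*

(b) *$\psi\le b\,(N*\omega)+C$ in $D$.*

(c) *If $X$ is a Lipschitz vector field vanishing outside a compact set $Q\subset D$, then*
$$
\Big|\int\omega\,\big(u-\tfrac12\psi V\big)\cdot X\Big|\le C_Q\|X\|_{W^{1,\infty}},\qquad C_Q=C(D,b,K,Q).
$$

*Proof.* (a) For $k>0$, test (2) with $T_k\psi=\max(-k,\min(\psi,k))\in H$. This gives $\int b^{-1}|\nabla T_k\psi|^2\le(1+K)k$. By the Poincaré, Sobolev and trace inequalities,
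$$
\|T_k\psi\|_{L^{10}}+\min(|\psi_i|,k)\le C\sqrt k .
$$
Taking $k=|\psi_i|$ bounds $\psi_i$. Chebyshev's inequality gives $|\{|\psi|\ge k\}|\le Ck^{-5}$, which bounds $\|\psi\|_{L^4}$.

(b) Put $a=b^{-1/2}$. Since $\operatorname{div}(a^2\nabla\psi)=a\Delta(a\psi)-a\psi\Delta a$, equation (2) implies
$$
-\Delta(a\psi)=\sqrt b\,\omega-\psi\Delta a\quad\text{in }D.
$$
Therefore
$$
a\psi=N*(\sqrt b\,\omega)-g+w,\qquad g=N*(\psi\Delta a),
$$
where $w$ is harmonic in $D$ and continuous on $\overline D$.

Since $N,\nabla N\in L^{4/3}_{\rm loc}$, part (a) and Hölder's inequality give $|g|+|\nabla g|\le C$ on $\overline D$. On $\partial D$ we have $w\le a\psi+g\le C$, so $w\le C$ in $D$ by the maximum principle. Also $\|w\|_{L^1(D)}\le C$, because the other three terms are bounded in $L^1(D)$. The mean value property then gives $|w|+|\nabla w|\le C_Q$ on $Q$. With $R=\sqrt b\,(w-g)$, we have shown that
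$$
\psi(x)=\int N(x-y)\sqrt{b(x)b(y)}\,\omega(y)\,dy+R(x), \tag{4}
$$
where $R\le C$ in $D$ and $|R|+|\nabla R|\le C_Q$ on $Q$.

As $\sqrt b$ is Lipschitz, $N(x-y)\,\big|\sqrt{b(y)}-\sqrt{b(x)}\big|$ is bounded. So (4) implies (b).

(c) Differentiating (4), we find for $x\in Q$
$$
u(x)-\tfrac12\psi(x)V(x)=\frac1{b(x)}\int\nabla^\perp N(x-y)\sqrt{b(x)b(y)}\,\omega(y)\,dy+\Big(\frac{\nabla^\perp R}{b}-\frac{RV}2\Big)(x).
$$
The last term is bounded by $C_Q$. Since $\nabla^\perp N$ is odd, the first term on the right, integrated against $\omega X$, gives
$$
\frac12\iint\nabla^\perp N(x-y)\cdot\Big(\frac{X(x)}{b(x)}-\frac{X(y)}{b(y)}\Big)\sqrt{b(x)b(y)}\,\omega(x)\omega(y)\,dx\,dy .
$$
This is at most $C\|X\|_{W^{1,\infty}}$ in absolute value, because $|\nabla N(z)|=1/(2\pi|z|)$. ∎

## 3. Proof of Theorem 1

Replacing $u(t)$ by $\Gamma^{-1}u(t/\Gamma)$ changes neither $\rho,\Lambda,I,\varepsilon$ nor the claim. So we assume $\Gamma=1$. By Lemma 3, $\omega(t)$ and $b|u(t)|^2/2E$ are probability densities at all times. The left side of (3) is thus at most $2d^2$, and we may assume $\varepsilon\le1$.

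Note that $1/E\le\varepsilon$ and $\min b\le\Omega\le\max b$. All constants below, including those in $O(\cdot)$, depend only on $D,b,J,q_0,K$.

### Step 1. The ceiling and its gap

Let $\hat b=b/\min b$ and $\kappa=\max\hat b$. Given $\ell>0$, let $\lambda$ be the value of $\omega_0^*$ on the circle $|z|=\ell$. By Lemma 3, $\int(\omega-\lambda\hat b)_+$ is conserved. Since $1\le\hat b\le\kappa$, for all $x$ and $t$ we get
$$
\int_{D\cap B(x,\ell)}\omega(t)\le\kappa\lambda\pi\ell^2+\int(\omega_0-\lambda)_+
=\kappa\lambda\pi\ell^2+\int_{B(0,\ell)}(\omega_0^*-\lambda)\le\kappa\int_{B(0,\ell)}\omega_0^* .
$$
Integrating against $d\ell/\ell$ over $(0,\rho)$ gives $\int\ln_+\big(\rho/|x-y|\big)\,\omega(t,y)\,dy\le\kappa\Lambda$. Hence, by the definition of $\rho$,
$$
N*\omega\le\frac1{2\pi}\Big(\ln\frac d\rho+\kappa\Lambda\Big)\le\frac{2E}\Omega+C(1+\Lambda).
$$
By Lemma 4(b), there is therefore a constant $A$ such that
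$$
\sigma:=b+A\varepsilon-\frac{\Omega\psi}{2E}\ \ge\ 0\qquad\text{on }\mathbb R\times D. \tag{5}
$$
Testing (2) with $\psi$, and using Lemma 4(a) and conservation of energy, we get $\int\omega\psi=2E+O(1)$. Thus, at all times,
$$
\int\sigma\,\omega=\int b\,\omega-\Omega+O(\varepsilon). \tag{6}
$$

### Step 2. The functional

From now on $s\in J$, the functions $\omega,u,\psi,\sigma$ are evaluated at time $t=s/E$, and $r=|x-q(s)|$.

Fix $\delta>0$ such that $Q=\{x\in\mathbb R^2:\operatorname{dist}(x,q(J))\le2\delta\}$ lies in $D$. Fix $\chi_0\in C_c^\infty(B(0,2\delta))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B(0,\delta)$. Write $\chi=\chi_0(x-q(s))$ and define
$$
\eta(s,x)=\chi\,(b+r^2)+(1-\chi)\,(\max b+d^2).
$$
Then $r^2\le\eta-b\le Cr^2$, and $\eta$ is constant for $x\notin Q$. Set
$$
F(s)=\int\eta\,\omega-\Omega+I+A'\varepsilon .
$$
By (6), we can fix the constant $A'$ so large that
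$$
F(s)\ \ge\ \int(r^2+\sigma)\,\omega+I+\varepsilon . \tag{7}
$$
Since $\Omega=\int b\,\omega_0$, we also have
$$
F(0)\le C(I+\varepsilon). \tag{8}
$$

### Step 3. Grönwall's inequality

By (1) and Lemma 3, $F$ is of class $C^1$. We use in turn (1), Lemma 4(c) with $X=\nabla\eta$, and (5):
$$
\begin{aligned}
F'(s)&=\int\omega\Big(\partial_s\eta+\frac uE\cdot\nabla\eta\Big)\\
&=\int\omega\Big(\partial_s\eta+\frac\psi{2E}V\cdot\nabla\eta\Big)+O(\varepsilon)\\
&=\int\omega\Big(\partial_s\eta+\frac b\Omega V\cdot\nabla\eta\Big)+O\Big(\int\sigma\,\omega+\varepsilon\Big).
\end{aligned} \tag{9}
$$
We claim that
$$
\Big|\partial_s\eta+\frac b\Omega V\cdot\nabla\eta\Big|\le C(r^2+I)\qquad\text{on }J\times D. \tag{10}
$$
Where $r\ge\delta$, this holds because the left side is bounded. Where $r<\delta$, we have $\eta=b+r^2$. Since $V\cdot\nabla b=0$ and $q'=V(q)$, there
$$
\partial_s\eta+\frac b\Omega V\cdot\nabla\eta=2(x-q)\cdot\Big(\frac{b(x)}\Omega V(x)-V(q)\Big)=O\big(r^2+r\,|b(q)-\Omega|\big),
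$$
because $bV$ is Lipschitz. The depth is constant along $q$, so
$$
|b(q(s))-\Omega|=\Big|\int\big(b(q_0)-b\big)\,\omega_0\Big|\le C\sqrt I .
$$
This proves (10).

Now (9), (10) and (7) give $|F'|\le CF$. By Grönwall's lemma and (8), $F\le C(I+\varepsilon)$ on $J$. By (7),
$$
\int r^2\omega\le C(I+\varepsilon). \tag{11}
$$

### Step 4. The energy density

Let $\zeta=\chi r^2+(1-\chi)d^2$. Then $r^2\le\zeta\le Cr^2$, and $\zeta=d^2$ outside $Q$. Test (2) with $\zeta\psi\in H$ and integrate the cross term by parts:
$$
\int\zeta\,b|u|^2=\int\zeta\psi\,\omega+d^2\sum_i\Gamma_i\psi_i+\frac12\int\psi^2\operatorname{div}(b^{-1}\nabla\zeta).
$$
The last two terms are $O(1)$ by Lemma 4(a). Moreover $\psi\le CE$ by (5), since $\varepsilon\le1$. Hence
$$
\int r^2\,\frac{b|u|^2}{2E}\le C\int r^2\omega+\frac CE .
$$
Together with (11), this proves (3). ∎

## 4. Proof of Corollary 2

Let $d_\partial$ be the distance to $\partial D$. Since $b$ is constant on each boundary component, the Lipschitz field $V$ is tangent to $\partial D$. So $|V\cdot\nabla d_\partial|\le Cd_\partial$ near $\partial D$, and $q$ cannot reach the boundary in finite time. This is the only use of that hypothesis.

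Narrow convergence gives $I^n\to0$. Next, let $\varphi\in C_c^\infty(D)$ with $\varphi(q_0)=1$. By (2) and the Cauchy–Schwarz inequality,
$$
1=\lim_{n\to\infty}\frac1{\Gamma^n}\int\omega_0^n\varphi\le C\|\nabla\varphi\|_{L^2}\liminf_{n\to\infty}\frac{\sqrt{E^n}}{\Gamma^n}.
$$
Points of the plane have zero capacity, so $\|\nabla\varphi\|_{L^2}$ can be made arbitrarily small. Hence $E^n/(\Gamma^n)^2\to\infty$, and so $\varepsilon^n\to0$.

By Theorem 1, at time $\Gamma^ns/E^n$ the probability densities $\omega^n/\Gamma^n$ and $b|u^n|^2/2E^n$ have second moments about $q(s)$ that tend to zero, locally uniformly in $s$. The conclusion follows from Chebyshev's inequality and the uniform continuity of functions in $C(\overline D)$. ∎

## 5. Standard facts on weak solutions

### The notion of solution

Consider a weak solution in the sense of [DVS, Definition 2.1]. Condition (i) there says that, for almost every $t$, the extension of $bu$ by zero is divergence free in $\mathbb R^2$. Thus $bu=\nabla^\perp\psi$ with $\psi\in H$. Condition (ii) is (2), with constant $\Gamma_i$, on the dense subspace $H\cap C^1(\overline D)$. Condition (iii) is (1) with initial value $\omega_0$. It shows that $t\mapsto\int\omega\varphi$ has a Lipschitz representative for each $\varphi\in C_c^1(D)$. So $\omega$, being bounded, has a weak-∗ continuous representative with $\omega(0)=\omega_0$.

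For a classical solution, write the momentum equation as
$$
\partial_tu=\omega\,(u_2,-u_1)-\nabla\big(h+\tfrac12|u|^2\big).
$$
Its curl is (1). Integrating it along $\Sigma_i$, where $(u_2,-u_1)$ is normal, shows that the circulation of $u$ along $\Sigma_i$ is constant. Green's formula then gives (2).

### Proof of Lemma 3

We use the following two results.

* **Elliptic regularity** [GT, Theorem 9.15 and Lemma 9.17]. For $f\in L^4(D)$, the solution $v\in H_0^1(D)$ of $-\operatorname{div}(b^{-1}\nabla v)=f$ satisfies $\|v\|_{W^{2,4}}\le C\|f\|_{L^4}$.
* **Commutator lemma** [DL, Lemma II.1]. Let $u\in L^1_{\rm loc}(\mathbb R;W^{1,1}_{\rm loc}(D))$, and let $\xi$ be a locally bounded distributional solution of $\partial_t\xi+u\cdot\nabla\xi=0$. Then its spatial mollifications $\xi_k$ satisfy $\partial_t\xi_k+u\cdot\nabla\xi_k\to0$ in $L^1_{\rm loc}(\mathbb R\times D)$.

*Regularity.* Fix smooth functions $e_i$ equal to $1$ near $\Sigma_i$ and to $0$ near the other boundary components. Apply elliptic regularity to $\psi-\sum_i\psi_ie_i$. It shows that the affine map $\omega\mapsto\psi$ is continuous from $L^4$ to $W^{2,4}$, which embeds compactly in $C^1(\overline D)$.

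For a weak solution, weak continuity of $\omega$ therefore gives $\psi\in C(\mathbb R;C^1(\overline D))$. So $u$ is continuous, is tangent to $\partial D$, and lies in $L^\infty_{\rm loc}(\mathbb R;W^{1,4}(D))$.

*Transport.* Since $\operatorname{div}(bu)=0$, the function $\xi=\omega/b$ solves $\partial_t\xi+u\cdot\nabla\xi=0$. Its mollifications $\xi_k$ are locally Lipschitz in $(t,x)$, and $\xi_k(t)\to\xi(t)$ in $L^1_{\rm loc}(D)$ for every $t$. For $\beta\in C^1(\mathbb R)$, the chain rule and the commutator lemma give
$$
\Big[\int b\,\beta(\xi(t))\,\varphi\Big]_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\!\!\int b\,\beta(\xi)\,u\cdot\nabla\varphi \tag{12}
$$
for all $t_1,t_2$ and all $\varphi\in C_c^1(D)$.

This extends to $\varphi\in C^1(\overline D)$. Indeed, apply it to $\varphi\,\theta(jd_\partial)$, where $\theta$ is smooth, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. As $j\to\infty$, locally uniformly in time,
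$$
\int\big|u\cdot\nabla\big(\theta(jd_\partial)\big)\big|\le C\sup_{d_\partial\le2/j}|u\cdot\nabla d_\partial|\to0 .
$$
Taking $\varphi=1$ in (12) shows that $\int b\,\beta(\xi)$ is constant. Continuous $\beta$ are handled by locally uniform approximation.

*Energy.* Let $\varphi=\psi(t_1)+\psi(t_2)$. Using (2), then (12) with $\beta(\xi)=\xi$, and the identity $u\cdot\nabla\psi=0$, we obtain
$$
\Big[\int b|u(t)|^2\Big]_{t=t_1}^{t=t_2}=\int\big(\omega(t_2)-\omega(t_1)\big)\varphi
=\int_{t_1}^{t_2}\!\!\int\omega(t)\,u(t)\cdot\nabla\big(\varphi-2\psi(t)\big)\,dx\,dt .
$$
Since $\psi\in C(\mathbb R;C^1(\overline D))$, the right side is $o(|t_2-t_1|)$ as $t_2\to t_1$. The energy thus has zero derivative everywhere and is constant. ∎
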